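\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wn}[1]{\|#1\|_{(1)}}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\title[Lines in the support of semiclassical measures]{Finding lines in the support of semiclassical measures for higher-dimensional cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

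\begin{document}

\begin{abstract}
Let $A\in\Sp(2n,\Z)$ have an eigenvalue off the unit circle. Kim proved, under a diagonalizability assumption, that the support of each semiclassical measure of the corresponding quantum cat map contains a line in a direction of fastest expansion or contraction. She deduced that the support is the whole torus when all powers of $A$ have irreducible characteristic polynomial. We give a short, self-contained proof of both statements, and we remove the diagonalizability assumption. The proof uses no fractal uncertainty principle and no symbol calculus. It applies the maximum principle to the quantization of a Gaussian centered at a boundary point of the support.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of quantum chaos is which regions of phase space a sequence of eigenfunctions can avoid in the high frequency limit. We consider this question for quantum cat maps. The classical system is a matrix $A\in\Sp(2n,\Z)$ acting on $\bT^{2n}=\R^{2n}/\Z^{2n}$, and the quantum system is a family of unitary operators $M_{N,\theta}$ on spaces of dimension $N^n$. The limits as $N\to\infty$ of the phase space distributions of eigenfunctions are called semiclassical measures. Definitions are recalled in \S\ref{s:quantization}.

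Earlier proofs that these measures have full support go through a fractal uncertainty principle. The purpose of this paper is to give a direct argument.

\subsection{Main result}
Let $\Lambda$ be the spectral radius of $A$, and assume that $\Lambda>1$. Since $A$ is symplectic, this is the same as having an eigenvalue off the unit circle. Write $E_\pm\subset\R^{2n}$ for the space of real vectors in the sum of the generalized eigenspaces of $A$ with eigenvalues of modulus $\Lambda^{\pm1}$. For $v\in\R^{2n}$, write $\bT_v$ for the image in $\bT^{2n}$ of the smallest subspace that is defined over $\Q$ and contains $v$.

\begin{theorem}\label{t:main}
Suppose that $A\in\Sp(2n,\Z)$ has an eigenvalue off the unit circle, and let $\mu$ be a semiclassical measure associated to $A$.
\begin{enumerate}
\item\label{i:line} There are $z\in\bT^{2n}$ and a nonzero $v\in E_+\cup E_-$ such that
\[
\overline{\bigcup_{m\in\Z}A^m(z+\bT_v)}\subset\supp\mu .
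\]
\item\label{i:full} If the characteristic polynomial of $A^m$ is irreducible over $\Q$ for every $m\geq1$, then the set on the left is $\bT^{2n}$. In particular, $\mu$ has full support.
\end{enumerate}
\end{theorem}

This is the main theorem of Kim~\cite[Theorem~1.1]{Kim}, except that she also assumes $A|_{E_\pm}$ to be diagonalizable over $\C$. We do not revisit the other results of~\cite{Kim}.

\subsection{Previous results}
Semiclassical measures of cat maps need not be uniform. Faure--Nonnenmacher--De Bi\`evre~\cite{FNdB} found examples with atoms, and Kelmer~\cite{Kel} found examples in higher dimensions that live on proper subtori. Thus full support can fail without a hypothesis such as the one in part~\eqref{i:full}.

Dyatlov--Jin~\cite{DJi} proved full support on hyperbolic surfaces, using the fractal uncertainty principle of Bourgain--Dyatlov~\cite{BD}. Their method was carried over to cat maps by Schwartz~\cite{Sch} for $n=1$, and by Dyatlov--J\'ez\'equel~\cite{DJe} when $\dim E_+=1$. Kim~\cite{Kim} allowed $E_+$ to have any dimension by using the higher-dimensional principle of Cohen~\cite{Coh}. Besides that principle, her proof requires an anisotropic symbol calculus, a decomposition of the identity into words of logarithmic length, a count of those words, a porosity argument, and the Cotlar--Stein lemma.

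Recently Badalucco--Franchi~\cite{BF} found an elementary proof of Cohen's theorem. They also report a forthcoming proof by Li and Tao, which we have not seen. A new proof of Cohen's theorem shortens one input to~\cite{Kim} and leaves the other steps in place. The argument below needs none of these steps. In exchange it is qualitative: it does not give the power-saving operator norm bounds of~\cite{DJe,Kim}.

Several of our ingredients are borrowed. The use of Gaussians and of the maximum principle on a rectangle comes from the proof of Kashiwara's watermelon theorem in analytic microlocal analysis; see Sj\"ostrand~\cite{Sj} and Dos Santos Ferreira--Kenig--Sj\"ostrand--Uhlmann~\cite[\S1.2 and \S4]{DKSU}. In the literature on fractal uncertainty, the closest argument we know is~\cite[Lemma~2.1]{BF}. It propagates smallness across the boundary of a ball by weighing a gain against a loss of higher order, as does our Lemma~\ref{l:max}, though with different tools. Lemma~\ref{l:bony} is a special case of Bony's theorem on invariant sets~\cite{Bony}. Comparing observables at two times an Ehrenfest time apart is a standard idea; see for instance~\cite{AN}. Appendix~\ref{s:orbits} is a shortened version of the compact group argument of~\cite[Appendix~A]{Kim}. The contribution of this paper is the way in which the watermelon argument is applied to the eigenfunctions themselves, in Lemma~\ref{l:key}.

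\subsection{Proof outline}
Let $u$ be an eigenfunction in a sequence converging to $\mu$, and put $K=\supp\mu$. We introduce a large parameter $L$ which grows so slowly with $N$ that all errors in this convergence are $O(e^{-L^2})$. We then choose a time $T$ with $\|A^T\|\approx N/L$. Seen at time $T$, the quantization of $e^{2\pi ik\cdot z}$ translates phase space by approximately $Pk/L$, where $P$ is a fixed nonzero matrix with range in $E_+$.

Suppose that a ball touches $K$ from outside at $z_0$, with normal $\nu$. We test $u$ against a Gaussian $g_\zeta$ of width $L^{-1/2}$ at $z_0$, multiplied by an exponential in the direction $\nu$ with complex parameter $\zeta=s+it$. For a cutoff $\chi$ near a point $x$, consider the entire function
\[
F(\zeta)=\op(\chi\circ A^T)\op(g_\zeta)u .
\]
Because $K$ avoids the ball, $F$ is bounded for small $s\geq0$, and it is at most $Ce^{Cs^2L}$ for $s<0$. If $x+t_0P\nu\notin K$, then $F$ is exponentially small near $it_0$. The maximum principle then makes $F(0)$ exponentially small. If this happened for all $x$, then $\op(g_0)u$ would be exponentially small, which is impossible since $z_0\in K$. So $K$ contains a line in the direction $P\nu$. This proves part~\eqref{i:line} unless $P$ kills every normal, and in that case $K$ is invariant under translation along a direction in $E_-$.

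\subsection{Structure of the paper}
\begin{itemize}
\item \S\ref{s:prelim} recalls the quantization and proves two elementary estimates.
\item \S\ref{s:reduction} reduces Theorem~\ref{t:main}\,\eqref{i:line} to Lemma~\ref{l:key}.
\item \S\ref{s:key} proves Lemma~\ref{l:key}.
\item Appendix~\ref{s:orbits} deduces Theorem~\ref{t:main}\,\eqref{i:full}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

We identify functions and sets on $\bT^{2n}$ with their periodic lifts to $\R^{2n}$. The transpose of a matrix $B$ is written $B^*$, so that $A^T$ always denotes a power of $A$. We put $J(p,q)=(-q,p)$ for $p,q\in\R^n$. Thus $J^*=J^{-1}=-J$ and $AJA^*=J$. We use Kronecker's theorem in the following form: \emph{the closure of $\R v$ in $\bT^{2n}$ is $\bT_v$, and it equals $\bT^{2n}$ exactly when $k\cdot v\neq0$ for all $k\in\Z^{2n}\setminus\{0\}$.}

\subsection{Quantization on the torus}\label{s:quantization}
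For $k\in\Z^{2n}$ let $e_k(z)=e^{2\pi ik\cdot z}$. For $a=\sum_k\hat a(k)e_k\in C^\infty(\bT^{2n})$ define the translation invariant norm
\[
\wn{a}=\sum_{k\in\Z^{2n}}(1+|k|)\,|\hat a(k)| .
\]

We use the standard quantization, described in~\cite[\S2]{DJe} and~\cite[\S2.1]{Kim}. To $N\geq1$ and $\theta\in\bT^{2n}$ it attaches a Hilbert space $\cH_N(\theta)$ of dimension $N^n$, consisting of quasiperiodic distributions on $\R^n$. The Weyl quantization with $h=(2\pi N)^{-1}$ restricts to this space. For $k=(p,q)$, the quantization of $e_k$ is the unitary operator
\[
W(k)f(x)=e^{2\pi ip\cdot x+\pi ip\cdot q/N}f(x+q/N),
\]
and we have
\begin{equation}\label{e:weyl}
W(k)W(l)=e^{\pi ik\cdot Jl/N}W(k+l),\qquad \op(a)=\op_{N,\theta}(a)=\sum_k\hat a(k)W(k).
\end{equation}
When $(N,\theta)$ satisfies the quantization condition for $A$, the \emph{quantum cat map} is a unitary operator $M=M_{N,\theta}$ on $\cH_N(\theta)$ such that
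\begin{equation}\label{e:egorov}
M^{-1}\op(a)M=\op(a\circ A),\qquad a\in C^\infty(\bT^{2n}).
\end{equation}
Only unitarity and the identities~\eqref{e:weyl} and~\eqref{e:egorov} will be used. From~\eqref{e:weyl} we get
\begin{equation}\label{e:translate}
\|\op(a)\|\leq\wn{a},\qquad W(k)^{-1}\op(a)W(k)=\op\big(a(\,\cdot+Jk/N)\big),
\end{equation}
where it is enough to check the second formula for $a=e_l$.

\begin{definition}
A probability measure $\mu$ on $\bT^{2n}$ is a \emph{semiclassical measure} associated to $A$ if there are $N_j\to\infty$, admissible parameters $\theta_j$, and unit eigenvectors $u_j$ of $M_{N_j,\theta_j}$ such that
\[
\langle\op_{N_j,\theta_j}(a)u_j,u_j\rangle\to\int a\,d\mu\quad\text{for every }a\in C^\infty(\bT^{2n}).
\]
\end{definition}

We fix $\mu$ and $u_j$ from now on, and we put $K=\supp\mu$. By~\eqref{e:egorov}, $\mu$ is $A$-invariant, so $AK=K$. Operators applied to $u_j$ are understood to have the parameters $N_j,\theta_j$.

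\subsection{A uniform rate of convergence}
Our symbols will depend on $j$, so we need the convergence to $\mu$ to be uniform in the symbol.

\begin{lemma}\label{l:rate}
There is a sequence $\varepsilon_j\to0$ such that for all $j$ and all $a\in C^\infty(\bT^{2n})$,
\[
\big|\,\|\op(a)u_j\|-\|a\|_{L^2(\mu)}\big|\leq\varepsilon_j\wn{a}.
\]
\end{lemma}

\begin{proof}
Let $D_j(k,l)=\langle W(k)u_j,W(l)u_j\rangle-\int e_{k-l}\,d\mu$. Then $|D_j(k,l)|\leq2$, and $D_j(k,l)\to0$ for fixed $k,l$ by~\eqref{e:weyl}. Hence
\[
\varepsilon_j^2\coloneqq\sup_{k,l}\frac{|D_j(k,l)|}{(1+|k|)(1+|l|)}\to0 .
\]
Expanding in Fourier series gives
\[
\big|\,\|\op(a)u_j\|^2-\|a\|^2_{L^2(\mu)}\big|=\Big|\sum_{k,l}\hat a(k)\overline{\hat a(l)}D_j(k,l)\Big|\leq\varepsilon_j^2\wn{a}^2 .
\]
The lemma follows because $|x-y|^2\leq|x^2-y^2|$ for $x,y\geq0$.
\end{proof}

\subsection{A maximum principle}
We write $s_-=\max(-s,0)$.

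\begin{lemma}\label{l:max}
Given $b,c>0$, $C_0\geq0$ and $t_0\in\R\setminus\{0\}$, there is $c'>0$ with the following property. Let $L>0$, and let $F$ be an entire function with values in a finite-dimensional Hilbert space. Suppose that for $|s|\leq b$ and $|t|\leq|t_0|$,
\[
\|F(s+it)\|\leq e^{C_0s_-^2L},\qquad\|F(s+it_0)\|\leq e^{-cL}.
\]
Then $\|F(0)\|\leq e^{-c'L}$.
\end{lemma}

\begin{proof}
Take $0<\delta\leq b$ and put $\kappa=\pi/(b+\delta)$. On the rectangle $-\delta\leq s\leq b$, $|t|\leq|t_0|$, consider the harmonic function
\[
H(s+it)=\sin\big(\kappa(s+\delta)\big)\,\frac{\sinh\big(\kappa(t+t_0)\big)}{\sinh(2\kappa t_0)}.
\]
It takes values in $[0,1]$ on the side $t=t_0$ and vanishes on the other three sides. Therefore $\log\|F\|\leq L(C_0\delta^2-cH)$ on the boundary. Since $\log\|F\|$ is subharmonic, the same inequality holds at $0$. As $\kappa\delta\leq\pi/2$, we have
\[
H(0)=\frac{\sin(\kappa\delta)}{2\cosh(\kappa t_0)}\geq\frac{\delta}{2b\cosh(\pi t_0/b)}.
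\]
Hence $c'=cH(0)-C_0\delta^2$ is positive for small $\delta$, and it does not depend on $F$ or $L$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}\,\eqref{i:line} up to a key lemma}\label{s:reduction}

\subsection{Choice of the propagation time}
Increasing the numbers in Lemma~\ref{l:rate} and discarding finitely many $j$, we may assume that $N_j^{-1}\leq\varepsilon_j\leq e^{-1}$. Define $L_j\geq1$ by
\begin{equation}\label{e:L}
\varepsilon_j=e^{-L_j^2}.
\end{equation}
Then $L_j\to\infty$. Also $N_j/L_j\to\infty$, because $L_j^2\leq\log N_j$.

Let $T_j$ be the least nonnegative integer with $\|A^{T_j}\|\geq N_j/L_j$. It exists since $\|A^T\|\geq\Lambda^T$, and $T_j\to\infty$. Put
\begin{equation}\label{e:P}
P_j=\frac{L_j}{N_j}A^{T_j}J .
\end{equation}
By the minimality of $T_j$, we have $1\leq\|P_j\|\leq\|A\|$ for large $j$. After passing to a subsequence, $P_j$ converges to a matrix $P\neq0$.

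\begin{lemma}\label{l:range}
We have $\ran P\subset E_+$ and $\ran P^*\subset E_-$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $A$ with kernel $E_+$. On the range of $\Pi$, all eigenvalues of $A$ have modulus less than $\Lambda$, so $\|\Pi A^T\|=o(\Lambda^T)$ as $T\to\infty$. Since $\Lambda^{T_j}\leq\|A^{T_j}\|\leq\|A\|N_j/L_j$, it follows that $\Pi P=0$. Next, $AJA^*=J$ gives $P_j^*=-(L_j/N_j)A^{-T_j}J$. The matrix $A^{-1}$ also has spectral radius $\Lambda$, with $E_-$ in the role of $E_+$, so the same argument applies to $P^*$.
\end{proof}

\subsection{Normals to the support}
In this subsection $K$ is viewed as a closed periodic subset of $\R^{2n}$.

\begin{definition}
A vector $\nu\in\R^{2n}$ is a \emph{normal} to $K$ at $z_0\in K$ if $z_0$ is a nearest point of $K$ to $z_0-\nu$. Equivalently,
\begin{equation}\label{e:normal}
|y|^2+2\nu\cdot y\geq0\quad\text{whenever }z_0+y\in K .
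\end{equation}
\end{definition}

\begin{lemma}\label{l:bony}
If $w\in\R^{2n}$ is orthogonal to every normal to $K$, then $K+\R w=K$.
\end{lemma}

\begin{proof}
Put $\rho(x)=\dist(x,K)^2$. If $z_0$ is a nearest point of $K$ to $x$, then $z_0-x$ is a normal. Hence for all $x\in\R^{2n}$ and $t\in\R$,
\[
\rho(x+tw)\leq|x-z_0+tw|^2=\rho(x)+t^2|w|^2 .
\]
Applying this $m$ times with step $t/m$ gives $\rho(x+tw)\leq\rho(x)+t^2|w|^2/m$. Now take $x\in K$ and let $m\to\infty$.
\end{proof}

The following key lemma is proved in \S\ref{s:key}.

\begin{lemma}\label{l:key}
If $\nu$ is a normal to $K$, then $z+\R P\nu\subset K$ for some $z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}\,\eqref{i:line}]
If some normal $\nu$ satisfies $P\nu\neq0$, take $v=P\nu\in E_+$. By Lemma~\ref{l:key}, $K$ contains a line $z+\R v$. Otherwise, take any nonzero $v\in\ran P^*\subset E_-$. It is orthogonal to every normal, so by Lemma~\ref{l:bony}, $K$ contains $z+\R v$ for each $z\in K$. In both cases $K$ contains $z+\bT_v$ by Kronecker's theorem. Since $K$ is closed and $AK=K$, it contains the closure of the orbit of this torus.
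\end{proof}

\section{Proof of Lemma~\ref{l:key}}\label{s:key}

Fix a normal $\nu$ at $z_0\in K$. We write $u,N,L,T$ for $u_j,N_j,L_j,T_j$. The letter $C$ denotes constants that do not depend on $j$.

\subsection{Gaussian symbols}
For $\zeta=s+it\in\C$, define a function $g_\zeta\in C^\infty(\bT^{2n})$ by
\[
g_\zeta(z)=\sum_{\ell\in\Z^{2n}}G_\zeta(z-z_0+\ell),\qquad G_\zeta(y)=e^{-\pi L(|y|^2+2\zeta\nu\cdot y)} .
\]
The formula for the Fourier transform of a Gaussian gives
\[
\hat g_\zeta(k)=L^{-n}\exp\Big(-2\pi ik\cdot z_0+\frac{\pi}{L}(L\zeta\nu+ik)\cdot(L\zeta\nu+ik)\Big),
\]
where the dot product is extended bilinearly. This is entire in $\zeta$, and
\begin{equation}\label{e:fourier}
|\hat g_\zeta(k)|=L^{-n}\,e^{\pi|\nu|^2s^2L}\,e^{-\pi|k+Lt\nu|^2/L}.
\end{equation}
Comparison with an integral shows that, uniformly in $y\in\R^{2n}$ and $L\geq1$,
\begin{equation}\label{e:sums}
\sum_{\ell\in\Z^{2n}}e^{-\pi L|y+\ell|^2/2}\leq C,\qquad L^{-n}\sum_{k\in\Z^{2n}}e^{-\pi|y+k|^2/(2L)}\leq C .
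\end{equation}

\begin{lemma}\label{l:gauss}
For $\zeta=s+it$ in any fixed bounded subset of $\{s\leq1/2\}$, we have
\begin{equation}\label{e:upper}
\|\op(g_\zeta)u\|\leq Ce^{\pi|\nu|^2s_-^2L}.
\end{equation}
Moreover, for each $\eta>0$ and all sufficiently large $j$,
\begin{equation}\label{e:lower}
\|\op(g_0)u\|\geq e^{-\eta L}.
\end{equation}
\end{lemma}

\begin{proof}
1. By~\eqref{e:fourier} and~\eqref{e:sums}, we have $\wn{g_\zeta}\leq Ce^{CL}$ for bounded $\zeta$. Lemma~\ref{l:rate} and~\eqref{e:L} then give
\begin{equation}\label{e:compare}
\|\op(g_\zeta)u\|=\|g_\zeta\|_{L^2(\mu)}+O(e^{CL-L^2}).
\end{equation}

2. Suppose that $z_0+y\in K$. If $0\leq s\leq1/2$, then~\eqref{e:normal} gives
\[
|y|^2+2s\nu\cdot y=(1-s)|y|^2+s(|y|^2+2\nu\cdot y)\geq|y|^2/2 .
\]
If $s<0$, we use instead $|y|^2+2s\nu\cdot y=|y+s\nu|^2-s^2|\nu|^2$. Since $K$ is periodic, the first bound in~\eqref{e:sums} yields $\sup_K|g_\zeta|\leq Ce^{\pi|\nu|^2s_-^2L}$. Together with~\eqref{e:compare}, this proves~\eqref{e:upper}.

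3. We have $g_0(z)\geq e^{-\pi L|z-z_0|^2}\geq e^{-\eta L/2}$ on a neighborhood of $z_0$ that does not depend on $j$. This neighborhood has positive measure because $z_0\in\supp\mu$. Thus $\|g_0\|_{L^2(\mu)}\geq C^{-1}e^{-\eta L/2}$, and~\eqref{e:lower} follows from~\eqref{e:compare}.
\end{proof}

\subsection{Decay on lines that leave the support}

\begin{lemma}\label{l:decay}
Suppose that $x+\R P\nu\not\subset K$. Then $x$ has an open neighborhood $U\subset\bT^{2n}$ with the following property. For each $\chi\in C_c^\infty(U)$ there are $C,c'>0$ such that, for all large $j$,
\[
\|\op(\chi\circ A^T)\op(g_0)u\|\leq Ce^{-c'L}.
\]
\end{lemma}

\begin{proof}
1. Since $K$ is closed, there is $t_0\neq0$ with $x+t_0P\nu\notin K$. As $P_j\to P$, we can choose a neighborhood $U$ of $x$ and $r>0$ such that, for all large $j$,
\begin{equation}\label{e:hole}
(U-P_jy)\cap K=\emptyset\quad\text{whenever }|y+t_0\nu|\leq r .
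\end{equation}
Fix $b\in(0,1/2]$ with $b|\nu|\leq r/2$. For $\chi\in C_c^\infty(U)$, define the entire function
\[
F(\zeta)=\op(\chi\circ A^T)\op(g_\zeta)u=\sum_k\hat g_\zeta(k)\op(\chi\circ A^T)W(k)u .
\]
By~\eqref{e:egorov} and~\eqref{e:translate}, $\|\op(\chi\circ A^T)\|\leq\wn{\chi}$. Hence~\eqref{e:upper} gives
\begin{equation}\label{e:F1}
\|F(s+it)\|\leq Ce^{\pi|\nu|^2s_-^2L}\quad\text{for }|s|\leq b,\ |t|\leq|t_0| .
\end{equation}

2. We next bound the individual terms of the series. Put $\chi_k=\chi(\,\cdot+P_jk/L)$. By~\eqref{e:P}, we have $P_jk/L=A^TJk/N$. So~\eqref{e:translate} and~\eqref{e:egorov} give the exact identity
\[
W(k)^{-1}\op(\chi\circ A^T)W(k)=\op(\chi_k\circ A^T)=M^{-T}\op(\chi_k)M^T .
\]
Since $u$ is an eigenvector of the unitary operator $M$, it follows that
\[
\|\op(\chi\circ A^T)W(k)u\|=\|\op(\chi_k)u\| .
\]
The right side is always at most $\wn{\chi}$. If $|k+Lt_0\nu|\leq rL$, then $\chi_k$ vanishes on $K$, by~\eqref{e:hole} with $y=k/L$. For such $k$, Lemma~\ref{l:rate} improves the bound to $e^{-L^2}\wn{\chi}$. For all other $k$, we have $e^{-\pi|k+Lt_0\nu|^2/(2L)}\leq e^{-\pi r^2L/2}$.

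3. We now sum over $k$, using~\eqref{e:fourier} and the second bound in~\eqref{e:sums}. For $|s|\leq b$ this gives
\begin{equation}\label{e:F2}
\|F(s+it_0)\|\leq Ce^{\pi|\nu|^2b^2L}\big(e^{-L^2}+e^{-\pi r^2L/2}\big)\leq Ce^{-\pi r^2L/4}.
\end{equation}
By~\eqref{e:F1} and~\eqref{e:F2}, Lemma~\ref{l:max} applies to $F/C$, with parameters that do not depend on $j$. Therefore $\|F(0)\|\leq Ce^{-c'L}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
Suppose that no line $x+\R P\nu$ is contained in $K$. Then finitely many of the neighborhoods from Lemma~\ref{l:decay} cover $\bT^{2n}$. Let $\chi^{(1)},\dots,\chi^{(m)}$ be a smooth partition of unity subordinate to this cover; it does not depend on $j$. Since $\sum_i\chi^{(i)}\circ A^T=1$, there is $c>0$ such that for all large $j$,
\[
\|\op(g_0)u\|\leq\sum_{i=1}^m\|\op(\chi^{(i)}\circ A^T)\op(g_0)u\|\leq Ce^{-cL}.
\]
As $L\to\infty$, this contradicts~\eqref{e:lower} with $\eta=c/2$.
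\end{proof}

\appendix
\section{Orbit closures}\label{s:orbits}

Theorem~\ref{t:main}\,\eqref{i:full} follows by applying the next proposition to the orbit closure in part~\eqref{i:line}.

\begin{proposition}
Suppose that $\Lambda>1$ and that the characteristic polynomial of $A^m$ is irreducible over $\Q$ for every $m\geq1$. Let $X\subset\bT^{2n}$ be closed, with $AX=X$. If $X$ contains a line $z+\R v$ with $v\in(E_+\cup E_-)\setminus\{0\}$, then $X=\bT^{2n}$.
\end{proposition}

\begin{proof}
1. The matrices $A^m$ and $A^{-m}$ have the same characteristic polynomial. Replacing $A$ by $A^{-1}$ if necessary, we may therefore assume that $v\in E_+$. By irreducibility, the eigenvalues of $A$ are simple. Thus $B=\Lambda^{-1}A|_{E_+}$ is diagonalizable over $\C$ with eigenvalues of modulus one, and $\Gamma=\overline{\{B^m:m\in\Z\}}$ is a compact group. The set $X$ contains each line $A^mz+\R B^mv$. Taking limits along subsequences, we see that $X$ contains a line in the direction $\gamma v$ for every $\gamma\in\Gamma$.

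2. Suppose that $X\neq\bT^{2n}$. By Kronecker's theorem, $\Gamma$ is then the union of the closed sets $\Gamma_k=\{\gamma\in\Gamma:k\cdot\gamma v=0\}$ over $k\in\Z^{2n}\setminus\{0\}$. By Baire's theorem, some $\Gamma_k$ has an interior point $\gamma$. Since $\Gamma$ is compact, there are positive powers of $B$ arbitrarily close to the identity. Hence for some $q\geq1$ we have $B^{iq}\gamma\in\Gamma_k$ for all $0\leq i<2n$. In other words, the nonzero vector $\gamma v$ is orthogonal to
\[
k,\ (A^*)^qk,\ \dots,\ (A^*)^{(2n-1)q}k .
\]

3. These $2n$ integer vectors are therefore linearly dependent over $\R$, and so over $\Q$. Thus $f((A^*)^q)k=0$ for some nonzero $f\in\Q[x]$ of degree less than $2n$. But $f$ is coprime to the irreducible characteristic polynomial of $A^q$, so $f((A^*)^q)$ is invertible. This contradicts $k\neq0$.
\end{proof}

\end{document}
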